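\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Very singular asymptotics for the nonlocal porous medium equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The porous medium equation with pressure $(-\Delta)^{-s}u$ and absorption $-u^r$ is studied in regimes where the absorption stays relevant for large times, in every dimension $N$ and for every $s\in(0,1)$. For $2<r<2+(2-2s)/N$ we construct a very singular self-similar solution and prove that it attracts, at an algebraic rate, all nontrivial weak solutions with bounded and compactly supported data. At the critical exponent the limit is a Barenblatt profile whose mass follows a universal logarithmic law. The proofs rest on the comparison principle, which fails for general solutions but is shown to hold when the larger initial datum is $\frac1{2-2s}$-concave.
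\end{abstract}

\section{Introduction}

When a density $u(x,t)$ on $\R^N$ moves with the Darcy velocity $-\nabla p$, and the pressure comes from a long-range repulsion $p=(-\Delta)^{-s}u$ with $0<s<1$, conservation of mass gives
\begin{equation}\label{eq:pme}
u_t=\nabla\cdot\big(u\nabla(-\Delta)^{-s}u\big).
\end{equation}
Weak solutions with finite speed of propagation were constructed by Caffarelli and V\'azquez~\cite{CV1}, and their regularity was studied in~\cite{CSV}. For large times they approach a Barenblatt profile~\cite{CV2}, which is explicit~\cite{BIK}. A rate of convergence in one dimension was obtained in~\cite{CHSV}.

This paper concerns the equation with absorption
\begin{equation}\label{eq:abs}
u_t=\nabla\cdot\big(u\nabla(-\Delta)^{-s}u\big)-u^r,\qquad r>1,
\end{equation}
whose behaviour depends on the position of $r$ relative to $r_c=2+(2-2s)/N$. Feo, Huang and Volzone~\cite{FHV} treated $r>r_c$, where the absorption is a vanishing perturbation of Eq.~\eqref{eq:pme}, for $N=1$ and $s<1/2$. For $r<r_c$ they predicted convergence to a different self-similar solution, shaped by both terms, and left the properties of its profile and the convergence as open problems.

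The corresponding theory for local diffusion is classical. Very singular solutions were found for the heat equation in~\cite{BPT}. For the porous medium equation, their existence, uniqueness and role as attractors were established in~\cite{PT,KV,KP}, and the logarithmic correction at the critical exponent in~\cite{GV}. That theory relies on the comparison principle, which is false for Eq.~\eqref{eq:pme}. Even the uniqueness of weak solutions in several dimensions is listed as open in the recent work~\cite{dTGJ}. In one dimension a substitute is available for the primitive of $u$~\cite{BKM}, but it does not survive the addition of $-u^r$.

We solve the problem of~\cite{FHV} for bounded data with compact support, for all $N$ and $s$. If $2<r<r_c$, there is exactly one bounded, compactly supported self-similar profile, and it attracts every nontrivial weak solution. If $r=r_c$, we find the exact logarithmic correction. If $1<r\le2$, no integrable profile attracts all solutions.

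The proofs combine two comparison principles. The first gives upper bounds: concavity of $u^{1/(2-2s)}$ on the support is preserved by the flow, and a solution with this property stays above \emph{any} weak solution that starts below it. In particular, weak solutions with such data are unique in every dimension. For $s=0$ the invariant class is the one found by Daskalopoulos, Hamilton and Lee~\cite{DHL}; see~\cite{CW} for the sharpness of the power in that case. The second principle gives lower bounds, by comparing the masses in the tails of rearranged solutions.

Several tools are borrowed. Treating transport and diffusion together at a contact point goes back to the ``true supersolutions'' of~\cite{CV1}. The idea that a concave envelope is a subsolution is due to Alvarez, Lasry and Lions~\cite{ALL}. For symmetrization in fractional diffusion see~\cite{VV}; our use of the Riesz inequality on level sets follows Ferone and Volzone~\cite{FV}. We also use a commutator estimate in the manner of~\cite{DL,CET}, a moving frame as in~\cite{Sil,CSV}, and a De Giorgi iteration as in~\cite{CSV}.

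Section~\ref{sec:basic} collects the basic estimates and states the results. The comparison principles are proved in Section~\ref{sec:comp} and applied to the long-time behaviour in Section~\ref{sec:asym}. Section~\ref{sec:concl} discusses the range $r\le2$ and some remaining questions.

\section{Basic estimates and main results}\label{sec:basic}

Throughout, $N\geq1$, $0<s<1$, $r>1$, and
\[
\sigma=2-2s\in(0,2),\qquad \lambda=N+\sigma .
\]
Let $K(h)=c_{N,\sigma}|h|^{-N-\sigma}$ be the kernel of $\Lambda=(-\Delta)^{\sigma/2}$. Let $V[v]=\nabla(-\Delta)^{-s}v$ be defined by the multiplier $i\xi|\xi|^{\sigma-2}$, so that $\nabla\cdot V[v]=-\Lambda v$. On smooth integrable functions, $\Lambda$ and $V$ are the limits as $\delta\to0$ of
\[
\Lambda_\delta v(x)=\int_{|h|>\delta}\big(v(x)-v(x+h)\big)K(h)\dd h,\qquad
V_\delta[v](x)=\frac1\sigma\int_{|h|>\delta}v(x+h)\,hK(h)\dd h .
\]
To cover Eqs.~\eqref{eq:pme} and~\eqref{eq:abs} as well as barriers, we consider
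\begin{equation}\label{eq:gen}
u_t=\nabla\cdot(uV[u])-\kappa u^r+G,\qquad u(0)=u_0,
\end{equation}
with $\kappa\ge0$ and $G\in L^1_{\rm loc}([0,\infty);L^1(\R^N))$. Unless a source is mentioned, $G=0$. A \emph{weak solution} is a non-negative function
\[
u\in L^\infty\big(0,\infty;L^1\cap L^\infty(\R^N)\big)\cap L^2_{\rm loc}\big([0,\infty);H^{\sigma/2}(\R^N)\big)
\]
that satisfies~\eqref{eq:gen} against test functions in $C_c^\infty(\R^N\times[0,\infty))$. This is the regularity obtained in~\cite{CV1}. We assume neither uniqueness nor any particular method of approximation. We call $u_0$ \emph{admissible} if it is non-negative, bounded, compactly supported and not zero.

Splitting high and low frequencies gives $V[u]\in L^2_{\rm loc}([0,\infty);L^2+L^\infty)$, so the flux $uV[u]$ is integrable on bounded time intervals. We take the representative for which $t\mapsto u(t)$ is weakly continuous in $L^p$, $1<p<\infty$. When $G=0$,
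\begin{equation}\label{eq:mass}
\int u(t)+\kappa\int_0^t\!\!\int u^r=\int u_0 .
\end{equation}

\begin{lem}[Existence]
Every admissible $u_0$ is the initial datum of a weak solution.
\end{lem}

\begin{proof}
This is the usual vanishing viscosity construction~\cite{CV1,BIK,FHV}. Add $\epsilon\Delta u$ and mollify $u_0$. The resulting semilinear problem has a global non-negative solution whose $L^p$ norms do not increase. For $\kappa=0$ this is~\cite[Theorem 5.1]{BIK}, and the argument is unaffected by a locally Lipschitz dissipative term of order zero. Uniformly in $\epsilon\le1$,
\[
\frac{d}{dt}\int|x|^2u\le C+\frac1\sigma\iint u(x)u(x+h)|h|^2K(h)\le C+C\int|x|^2u,\qquad
\frac{d}{dt}\int u\log u+\|\Lambda^{1/2}u\|_2^2\le C .
\]
Since $\int u\log u\ge-C-\int|x|^2u$, the approximations are bounded in $L^2(0,T;H^{\sigma/2})$. By the Aubin--Lions lemma and the moment bound, a subsequence converges in $L^2(0,T;L^1\cap L^2)$. The velocities converge weakly in $L^2_{\rm loc}$, so the limit is a weak solution.
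\end{proof}

From now on $u^\epsilon=\eta_\epsilon*u$ denotes mollification in space, with a radially non-increasing mollifier supported in $B_\epsilon$.

\begin{lem}[Commutator estimate]\label{lem:moll}
If $u$ is a weak solution with source $G$, then $u^\epsilon\in W^{1,1}(0,T;L^1)$ and
\[
u^\epsilon_t=\nabla\cdot(u^\epsilon V[u^\epsilon])-\kappa(u^\epsilon)^r+G^\epsilon+\cR_\epsilon,\qquad \cR_\epsilon\to0\ \text{ in }L^1(\R^N\times(0,T)).
\]
\end{lem}

\begin{proof}
The difference $(u^r)^\epsilon-(u^\epsilon)^r$ tends to zero in $L^1$. With $V=V[u]$,
\[
(uV)^\epsilon-u^\epsilon V^\epsilon=\frac12\iint\eta_\epsilon(x-y)\eta_\epsilon(x-z)\big(u(y)-u(z)\big)\big(V(y)-V(z)\big)\dd y\dd z .
\]
The $L^1$ norm of its divergence is at most $C\epsilon^{-1}\sup_{|h|\le2\epsilon}\|u(\cdot+h)-u\|_2\|V(\cdot+h)-V\|_2$. By Plancherel's theorem, this is bounded by $C(I_\sigma I_{2-\sigma})^{1/2}$, where
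\[
I_\gamma=\int\frac{\min(1,\epsilon^2|\xi|^2)}{(\epsilon|\xi|)^{\gamma}}\,|\xi|^\sigma|\hat u|^2\dd\xi .
\]
For $0<\gamma<2$, $I_\gamma\to0$ in $L^1(0,T)$ by dominated convergence.
\end{proof}

Given $0\le\psi\in C_b^2(\R^N)$ and $0<\delta\le1$, set
\[
J(x,h)=\Big(\psi(x)+\frac{\nabla\psi(x)\cdot h}{\sigma}\Big)K(h),\qquad
\cA v(x)=\mathrm{p.v.}\int_{|h|<\delta}\big(v(x+h)-v(x)\big)J(x,h)\dd h .
\]
Then
\begin{equation}\label{eq:split}
\nabla\cdot(\psi V[v])=\cA v+\nabla\psi\cdot V_\delta[v]-\psi\Lambda_\delta v .
\end{equation}

\begin{lem}[Kato type inequality]\label{lem:kato}
We have $J\ge-C\|D^2\psi\|_\infty|h|^2K$. If $w\in C_b^2(\R^N)$ and $E=\{w>0\}$ is bounded, then
\[
\int_E\cA w\le C\|D^2\psi\|_\infty\int w_+-\int_E\int_{|h|<\delta}w_-(x+h)J(x,h)\dd h\dd x .
\]
\end{lem}

\begin{proof}
The first claim follows from $\psi(x+h/\sigma)\ge0$. With $h$ restricted to $\delta'<|h|<\delta$,
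\[
\int_E\cA w=\iint w_+(x)\big(J(x-h,h)-J(x,h)\big)-\int_{E^c}\!\int w_+(x+h)J-\int_E\!\int w_-(x+h)J .
\]
Here $J(x-h,h)-J(x,h)=\big(-\nabla\psi(x)\cdot h+O(\|D^2\psi\|_\infty|h|^2)\big)K(h)$, and the odd part integrates to zero. Use the first claim in the second term and let $\delta'\to0$.
\end{proof}

Let $\cB(y)=c\,(R^2-|y|^2)_+^{\sigma/2}$ be the Barenblatt profile of unit mass. It belongs to $H^{\sigma/2}\cap W^{1,1}$ and, by~\cite[Theorem 2.2]{BIK}, satisfies
\begin{equation}\label{eq:bar}
\nabla\cdot(\cB V[\cB])+\lambda^{-1}\nabla\cdot(y\cB)=0 .
\end{equation}
Thus $u_M(x,t)=M(Mt)^{-N/\lambda}\cB\big(x(Mt)^{-1/\lambda}\big)$ solves Eq.~\eqref{eq:pme} with mass $M$. The similarity exponents of Eq.~\eqref{eq:abs} are
\[
\alpha=\frac1{r-1},\qquad\beta=\frac{r-2}{\sigma(r-1)} .
\]
They satisfy $\alpha+\sigma\beta=1$, and $2<r<r_c$ means $0<N\beta<\alpha$. Finally, let $\cC$ be the class of admissible functions $v$ such that $\supp v$ is convex and $v^{1/\sigma}$ is concave on it. We take them upper semicontinuous. The class contains the Barenblatt profiles and the characteristic functions of convex bodies.

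\begin{thm}[Asymptotic convergence for subcritical absorption]\label{thm:sub}
Let $2<r<r_c$. There are a continuous radial function $U\in\cC\cap H^{\sigma/2}$, with support $\overline B_{R_*}$, and a number $\nu=\nu(N,s,r)>0$ with the following properties. The function
\[
\cU(x,t)=t^{-\alpha}U(xt^{-\beta})
\]
solves Eq.~\eqref{eq:abs} for $t>0$. Every weak solution of Eq.~\eqref{eq:abs} with admissible datum $u_0$ satisfies, for $t\ge1$,
\begin{gather}
t^{\alpha-N\beta}\|u(t)-\cU(t)\|_1\le Ct^{-\nu/2},\label{eq:rate}\\
\supp u(t)\subset\big\{|x|\le(R_*+Ct^{-\nu})t^\beta\big\},\qquad
|\{u(t)>0\}|\ge(1-Ct^{-\nu})|B_{R_*t^\beta}|,\label{eq:supp}
\end{gather}
with $C=C(N,s,r,u_0)$. Moreover, $t^\alpha\|u(t)-\cU(t)\|_\infty\to0$ as $t\to\infty$. In particular, $U$ is the only admissible self-similar profile, radial or not.
\end{thm}

As $t\to0$, the support of $\cU(t)$ shrinks to the origin while its mass tends to infinity. Hence $\cU$ is a very singular solution.

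\begin{thm}[Asymptotic convergence for critical absorption]\label{thm:crit}
Let $r=r_c$ and
\[
M_*(t)=\Big(\frac\sigma N\|\cB\|_r^r\,\log t\Big)^{-N/\sigma}.
\]
Every weak solution of Eq.~\eqref{eq:abs} with admissible datum satisfies
\[
\lim_{t\to\infty}\frac{\|u(t)-u_{M_*(t)}(t)\|_p}{\|u_{M_*(t)}(t)\|_p}=0,\qquad1\le p\le\infty .
\]
\end{thm}

Both results are deduced from the next two theorems, which hold for all $r>1$ and $\kappa\ge0$.

\begin{thm}[Concavity and pointwise comparison]\label{thm:point}
Let $u_1,u_2$ be weak solutions with $u_1(0)\le u_2(0)\in\cC$. Then for every $t>0$ the function $u_2(t)$ is continuous and belongs to $\cC$, and $u_1(t)\le u_2(t)$. In particular, a datum in $\cC$ has only one weak solution.
\end{thm}

Let $v^\#$ be the symmetric decreasing rearrangement of $v$, and define the tail mass
\[
T_v(R)=\int_{|x|>R}v^\#=\inf_{|E|=|B_R|}\int_{E^c}v .
\]
We write $v\preceq w$ if $T_v\le T_w$. This implies $\|v\|_1\le\|w\|_1$ and $|\{v>0\}|\le|\{w>0\}|$.

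\begin{thm}[Comparison of tail masses]\label{thm:tail}
Let $u,v$ be weak solutions with sources $G_u,G_v$, whose supports are bounded on bounded time intervals. Assume that every $v(t)$ is radially non-increasing. Then $D(t)=\sup_{R\ge0}\big(T_{v(t)}(R)-T_{u(t)}(R)\big)$ satisfies
\[
D(t)\le D(0)+\int_0^t\!\!\int\big((G_v)_++(G_u)_-\big).
\]
\end{thm}

\section{Comparison principles for fractional diffusion}\label{sec:comp}

We first explain the mechanism behind Theorem~\ref{thm:point} for smooth functions. We then carry it over to weak solutions, without assuming that they are continuous. Theorem~\ref{thm:tail} is proved at the end of the section.

\subsection{Monotonicity and concavity of the operator}

For smooth $v$, $\nabla\cdot(vV[v])(x)$ is the limit as $\delta\to0$ of $Q_\delta[v](x,v(x),\nabla v(x))$, where
\[
Q_\delta[v](x,a,p)=\int_{|h|>\delta}\Big[v(x+h)\Big(a+\frac{p\cdot h}\sigma\Big)-a^2\Big]K(h)\dd h .
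\]
Comparison fails because the weight $a+p\cdot h/\sigma$ changes sign. But if $v=\phi^\sigma$, the weight is $\phi(x)^{\sigma-1}\big(\phi(x)+\nabla\phi(x)\cdot h\big)$, a multiple of the tangent plane of $\phi$. When $\phi$ is concave, this is non-negative on the whole support of $v$, and hence on the support of any function below $v$.

The weight is always non-negative for small $h$. If $v\le\psi$ in $B_\delta(x)$, $a=\psi(x)$, $p=\nabla\psi(x)$ and $\delta|p|\le\sigma a$, then Taylor's formula gives, for $\delta'<\delta$,
\begin{equation}\label{eq:taylor}
Q_{\delta'}[v]-Q_\delta[v]\le\int_{\delta'<|h|<\delta}\big(\psi(x+h)-a\big)\Big(a+\frac{p\cdot h}\sigma\Big)K
\le C\delta^{2-\sigma}\Big(a\sup_{B_\delta(x)}|D^2\psi|+|p|^2\Big).
\end{equation}

In terms of $\phi=u^{1/\sigma}$, the equation formally reads $\phi_t+g(\phi)=\lim_{\delta\to0}F_\delta[u](x,\phi,\nabla\phi)$, where
\[
g(a)=\frac\kappa\sigma a^{1+\sigma(r-1)},\qquad
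F_\delta[v](x,a,\xi)=\frac1\sigma\int_{|h|>\delta a}\big[v(x+h)(a+\xi\cdot h)-a^{\sigma+1}\big]K(h)\dd h .
\]
Indeed, $Q_{\delta a}[v](x,a^\sigma,\sigma a^{\sigma-1}\xi)=\sigma a^{\sigma-1}F_\delta[v](x,a,\xi)$ for $a>0$. The function $g$ is convex. The next lemma is the reason why concavity is preserved.

\begin{lem}[Concavity along faces]\label{lem:face}
Let $\Phi$ be concave and upper semicontinuous, non-negative on a compact convex set and equal to $-\infty$ outside. Put $\Gamma=\Phi_+^\sigma$, and let $\ell\ge\Phi$ be an affine function with gradient $\xi$. On the convex set $\{\Phi=\ell\}$, the limit $\lim_{\delta\to0}F_\delta[\Gamma](x,\ell(x),\xi)$ exists in $[-\infty,\infty)$ and is a concave function of $x$.
\end{lem}

\begin{proof}
Write $a=\ell(x)$ and fix $d>0$ with $d|\xi|\le1/2$. By scaling,
\[
\int_{\delta a<|h|<da}(a+\xi\cdot h)^{\sigma+1}K-\int_{|h|>\delta a}a^{\sigma+1}K=c_\delta\,a,
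\]
where $c_\delta$ is independent of $x$ and has a finite limit as $\delta\to0$. This term is affine in $x$. What remains of $\sigma F_\delta$ converges to
\[
I(x)=\int_{\R^N}\big[\Gamma(x+h)-(a+\xi\cdot h)^\sigma\mathbf 1_{|h|<da}\big](a+\xi\cdot h)K(h)\dd h,
\]
because the integrand is non-positive for $|h|<da$ and integrable elsewhere. When $a=0$, integrability follows from $\Gamma(x+h)\le(\xi\cdot h)_+^\sigma$.

Put $h=l\omega$ with $|\omega|=1$, and $q=\xi\cdot\omega$. Then
\[
I(x)=c_{N,\sigma}\int_{S^{N-1}}\int_0^\infty\Big[\Big(\frac{\Phi_+(x+l\omega)}l\Big)^\sigma-\Big(\frac al+q\Big)^\sigma\mathbf 1_{l<da}\Big]\Big(\frac al+q\Big)\dd l\dd\omega .
\]
For $k>0$, the set $\{l\ge0:\Phi(x+l\omega)\ge kl\}$ is an interval $[0,R]$, and $R=R(x,k,\omega)$ is concave in $x$ because $\Phi$ is concave. The set $\{0<l<da:a/l+q\ge k\}$ is an interval with endpoints $0$ and $aR_0$, where $R_0>0$ does not depend on $x$. On both intervals $a/l+q\ge0$. The layer cake formula therefore gives
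\[
I(x)=c_{N,\sigma}\int_{S^{N-1}}\int_0^\infty\sigma k^{\sigma-1}\Big[a\log\frac R{aR_0}+q(R-aR_0)\Big]\dd k\dd\omega,
\]
where the logarithmic term is zero if $a=0$. The bracket is jointly concave in $(a,R)\in[0,\infty)^2$. It is non-decreasing in $R$ as long as $a+qR\ge0$, which holds up to $R(x,k,\omega)$. Hence it is concave in $x$.
\end{proof}

\subsection{Contact inequalities for general weak solutions}

Let $u$ be a weak solution. In this subsection, constants may depend on the $L^1$ and $L^\infty$ bounds of $u$. Let $u^*$ be the essential upper limit of $u$ in $(x,t)$. It is upper semicontinuous on $\R^N\times[0,\infty)$, and by weak continuity $u(t)\le u^*(\cdot,t)$ a.e., for every $t$. The kernels of $Q_\delta$ and $V_\delta$ lie in $L^q$ for large finite $q$. Therefore $Q_\delta[u(t)](x,a,p)$ and $V_\delta[u(t)](x)$ are continuous in $(x,t,a,p)$, and $Q_\delta[u^\epsilon(t)]\to Q_\delta[u(t)]$ locally uniformly. Test functions are $C^2$ in $x$ and $C^1$ in $t$.

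\begin{lem}[Barriers]\label{lem:barrier}
Let $\psi$ be a positive test function on $\R^N\times[t_1,t_2]$, bounded together with its derivatives. Assume that $\psi>\|u\|_\infty$ for large $|x|$, and that $\delta|\nabla\psi|\le\sigma\psi$ for some $\delta\in(0,1]$. If $u(t_1)\le\psi(t_1)$ and
\begin{equation}\label{eq:strict}
\psi_t+\kappa\psi^r>Q_\delta[u(t)](x,\psi,\nabla\psi)+\cA\psi\qquad\text{on }\{u^*\ge\psi\},
\end{equation}
then $u\le\psi$ for $t_1\le t\le t_2$.
\end{lem}

\begin{proof}
Let $w=u^\epsilon-\psi$ and $E=\{w>0\}$. For small $\epsilon$, $E$ lies in any given neighbourhood of the compact set $\{u^*\ge\psi\}$. Hence~\eqref{eq:strict} holds on $E$ with $u^\epsilon$ in place of $u$. By Lemma~\ref{lem:moll}, \eqref{eq:split} and $u^\epsilon>\psi$, we have on $E$
\[
w_t\le\nabla\cdot(wV[u^\epsilon])+\cA w+\cR_\epsilon .
\]
The integral over $E$ of the first term on the right is $\int\nabla\cdot(w_+V[u^\epsilon])=0$. Since $J\ge0$ for $|h|<\delta$, Lemma~\ref{lem:kato} gives $\frac d{dt}\int w_+\le C\int w_++\|\cR_\epsilon\|_1$. Apply Gronwall's inequality and let $\epsilon\to0$.
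\end{proof}

\begin{lem}[Contact at a positive level]\label{lem:visc}
(a) If $u_0\le f$ with $f\ge0$ upper semicontinuous, then $u^*(\cdot,0)\le f$.

(b) Let $t_0>0$, and let $u^*\le\psi$ near $(x_0,t_0)$, with $u^*=\psi=a>0$ and $\nabla\psi=p$ at that point. Assume that $u(t_0)\le\psi(t_0)$ in $B_\delta(x_0)$ and $\delta|p|\le\sigma a$. Then
\[
\psi_t(x_0,t_0)+\kappa a^r\le Q_\delta[u(t_0)](x_0,a,p)+C\delta^{2-\sigma}\Big(a\sup_{B_\delta(x_0)}|D^2\psi(t_0)|+|p|^2\Big).
\]
\end{lem}

\begin{proof}
(a) Given $a>f(x_0)$, choose a smooth $\psi_0\ge\max(u_0,a)$ with $\psi_0(x_0)=a$ that equals a large constant outside a small ball. For large $b$, Lemma~\ref{lem:barrier} applies to $\psi_0+bt$ on $[0,1/b]$. Thus $u^*(x_0,0)\le a$.

(b) By~\eqref{eq:taylor}, it suffices to show that $\psi_t+\kappa a^r\le\liminf_{\delta'\to0}Q_{\delta'}[u(t_0)](x_0,a,p)$. Add $|x-x_0|^2+(t-t_0)^2$ to $\psi$, and join the result to a large constant by a cut-off in $x$. On a short time interval around $t_0$, the new $\psi$ is bounded away from zero and exceeds $u^*$ except at $(x_0,t_0)$.

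Suppose that the claim fails. Since $\cA\psi\to0$ with the truncation radius, \eqref{eq:strict} holds at $(x_0,t_0)$ for some radius $\delta'$ with $2\delta'|\nabla\psi|\le\sigma\psi$ everywhere. The sets $\{u^*\ge\psi-\theta\}$ shrink to $(x_0,t_0)$ as $\theta\downarrow0$. So Lemma~\ref{lem:barrier} applies to $\psi-\theta$ for small $\theta$, and gives the contradiction $u^*(x_0,t_0)\le a-\theta$.
\end{proof}

We also need an inequality on the free boundary. Let $S$ be the closure of $\{u^*>0\}$. Define $\phi=(u^*)^{1/\sigma}$ on $S$ and $\phi=-\infty$ outside $S$. To move contact points to positive levels, we use the decreasing function $\Xi(z)=\log\log(e+1/z)$, which satisfies
\[
|\Xi'(z)|\le\frac1{z\log(e+1/z)},\qquad|\Xi''(z)|\le\frac{2|\Xi'(z)|}z .
\]
For $\epsilon>0$, let $\phi^{(\epsilon)}=\phi-\epsilon\,\Xi(\phi)$ where $\phi>0$, and $\phi^{(\epsilon)}=-\infty$ elsewhere. Put $\phi^{(0)}=\phi$. All these functions are upper semicontinuous.

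\begin{lem}[Contact at any level]\label{lem:root}
Let $L\ge1$ and $0\le\epsilon\le1$, and let $I\subset(0,\infty)$ be an open interval. Let $\zeta$ be a test function with $|\nabla\zeta|+|D^2\zeta|\le L$ on $B_{1/L}(x_0)\times I$. Assume that $\phi^{(\epsilon)}-\zeta$ attains a finite maximum over this set at $(x_0,t_0)$, and put $a=\phi(x_0,t_0)$ and $\xi=\nabla\zeta(x_0,t_0)$. Then
\begin{equation}\label{eq:growth}
u(x_0+h,t_0)\le(a+L|h|)^\sigma\qquad\text{for a.e. }|h|<1/L,
\end{equation}
and, for $0<\delta\le\delta_0(L)$,
\begin{equation}\label{eq:root}
\zeta_t(x_0,t_0)+g(a)\le F_\delta[u(t_0)](x_0,a,\xi)+C_L\delta^{2-\sigma}+C_{L,\delta}\,\epsilon .
\end{equation}
For fixed $L$ and $\delta$, the term $F_\delta[u(t_0)](x_0,a,\xi)$ is bounded and continuous on the set of all $(x_0,t_0,a,\xi)$ that satisfy~\eqref{eq:growth}, $0\le a^\sigma\le\|u\|_\infty$ and $|\xi|\le L$.
\end{lem}

\begin{proof}
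Let $\Theta$ be the inverse of $z\mapsto z-\epsilon\,\Xi(z)$, with $\Theta(z)=z_+$ if $\epsilon=0$. Then $\Theta$ is $1$-Lipschitz, and $|\Theta''|\le2/\Theta$ where $\Theta>0$. After adding a constant to $\zeta$, we have $u^*\le\psi:=\Theta(\zeta)^\sigma$, with equality at $(x_0,t_0)$. This gives~\eqref{eq:growth}. Under~\eqref{eq:growth}, the integrand of $F_\delta$ is bounded in absolute value by $C_{L,\delta}|h|^{1-N}$ on $\delta a<|h|<1/L$. Together with weak continuity in time, this proves the last assertion.

Suppose that $a>0$, and let $\mu=\epsilon|\Xi'(a)|$. For small $\delta$ we have $a/2\le\Theta(\zeta)\le2a$ and $|D^2\psi|\le C_La^{\sigma-2}$ in $B_{\delta a}(x_0)$. Lemma~\ref{lem:visc}(b) with radius $\delta a$, divided by $\sigma a^{\sigma-1}$, gives
\[
\frac{\zeta_t}{1+\mu}+g(a)\le F_\delta[u(t_0)]\Big(x_0,a,\frac\xi{1+\mu}\Big)+C_La\delta^{2-\sigma}.
\]
Multiply by $1+\mu$. We obtain~\eqref{eq:root}, because by~\eqref{eq:growth} the additional terms on the right are at most
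\[
\mu a\Big(C_L+\frac1\sigma\int_{|h|>\delta a}u(x_0+h,t_0)K(h)\dd h\Big)\le C_{L,\delta}\,\mu a\log(e+1/a)\le C_{L,\delta}\,\epsilon .
\]

The remaining case is $a=\epsilon=0$. Let $\tilde\zeta=\zeta+|x-x_0|^2+(t-t_0)^2$, and maximise $\phi^{(\epsilon')}-\tilde\zeta$ over a fixed compact neighbourhood of $(x_0,t_0)$. Since $(x_0,t_0)$ is a limit of points where $\phi>0$, the maxima tend to the maximum of $\phi-\tilde\zeta$ as $\epsilon'\to0$. Hence the maximum points tend to $(x_0,t_0)$, and the values of $\phi$ there tend to $0$. Apply the previous case at these points, with a larger $L$, and pass to the limit.
\end{proof}

\begin{cor}[Finite propagation]\label{cor:finite}
If $u_0$ has compact support, then $S\cap\{t\le T\}$ is compact for every $T$, and $S\cap\{t=0\}\subset\supp u_0\times\{0\}$.
\end{cor}

\begin{proof}
Fix $m>\sup\phi$, $m>0$, and suppose that $u_0=0$ in $B_R(z)$. For $0\le t<1$ set
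\[
\zeta=m\Big(\frac{2|x-z|^2}{R^2}-1\Big)+bt+\frac\epsilon{1-t}.
\]
A positive supremum of $\phi^{(\epsilon)}-\zeta$ would be attained at a point with $|x-z|<R$, and with $t>0$ by Lemma~\ref{lem:visc}(a). Lemma~\ref{lem:root} would then give $b\le C(R)$. Thus $\phi^{(\epsilon)}\le\zeta$ if $b=C(R)+1$. Letting $\epsilon\to0$, we find $u^*=0$ in $B_{R/2}(z)$ for $t<\min(1,m/2b)$. The length of this interval depends neither on $z$ nor on the starting time, and both claims follow.
\end{proof}

The next lemma excludes jumps at the boundary of the convex hull of the support.

\begin{lem}[No vertical fronts]\label{lem:wall}
Let $t_0>0$, and let $u(t_0)=0$ a.e.\ in a half-space whose closure contains $x_0$. Then $u^*(x_0,t_0)=0$.
\end{lem}

\begin{proof}
Suppose that $a=u^*(x_0,t_0)>0$. For small $\mu>0$, Peano's theorem gives a $C^1$ curve with $X'=-V_\mu[u(t)](X)$ and $X(t_0)=x_0$. Set
\[
v(y,\tau)=u(X(t)+\mu y,t),\qquad t=t_0+\mu^\sigma\tau .
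\]
Since $\mu^\sigma\|V_\mu[u]\|_\infty\to0$, we have $v^*\le a+o(1)$ on bounded sets as $\mu\to0$, and $v^*(0,0)=a$. The function $v$ solves
\[
v_\tau=\nabla\cdot\big(v\,(V[v]-V_1[v](0))\big)-\mu^\sigma\kappa v^r .
\]
For fixed $\delta$ and bounded $y$ we have $|V_\delta[v](y)-V_1[v](0)|\le C_\delta\|v\|_\infty$, because the difference of the two kernels is integrable. Moreover, for $\chi\in C_c^\infty(\R^N)$,
\[
\int v\nabla\chi\cdot(V-V_1)[v]=\frac1{2\sigma}\iint_{|h|<1}v(y)v(y+h)\big(\nabla\chi(y)-\nabla\chi(y+h)\big)\cdot hK(h)
\]
is bounded by $C_\chi\|v\|_\infty^2$. Hence $\tau\mapsto\int v\chi$ is Lipschitz, uniformly in $\mu$.

Let $(y_\mu,\tau_\mu)$ maximise $v^*-|y|^2-\tau^2$ over $|y|\le2$, $|\tau|\le1$. Then $(y_\mu,\tau_\mu)\to(0,0)$ and $a_\mu=v^*(y_\mu,\tau_\mu)\to a$. Lemma~\ref{lem:visc}(b) with radius $\mu\delta$, $\delta<1$, becomes after scaling
\[
2\tau_\mu\le a_\mu\int_{|h|>\delta}\big(v(y_\mu+h,\tau_\mu)-a_\mu\big)K+2y_\mu\cdot\big(V_\delta[v](y_\mu)-V_1[v](0)\big)+C\delta^{2-\sigma}.
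\]
Every weak* limit of $v(\cdot,\tau_\mu)$ is at most $a$, and by the Lipschitz bound it vanishes in a half-space through the origin. Letting $\mu\to0$, we get $0\le-\frac{a^2}2\int_{|h|>\delta}K+C\delta^{2-\sigma}$. This is false for small $\delta$.
\end{proof}

\subsection{The concave envelope and pointwise comparison}

The plan is to show that the common concave envelope of two solutions loses mass at least as fast as a solution does.

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $\phi_1,\phi_2$ be associated with $u_1,u_2$ as above. Let $\Phi(\cdot,t)$ be the concave envelope of $\max(\phi_1,\phi_2)(\cdot,t)$. By Carath\'eodory's theorem and Corollary~\ref{cor:finite},
\begin{equation}\label{eq:hull}
\Phi(x,t)=\max\Big\{\sum_j\theta_j\phi_{i_j}(x_j,t):\ \theta_j>0,\ \sum_j\theta_j=1,\ \sum_j\theta_jx_j=x,\ i_j\in\{1,2\}\Big\},
\end{equation}
with at most $N+2$ terms. The function $\Phi$ is upper semicontinuous in $(x,t)$. It is non-negative on a compact convex set $\Omega(t)$ and equals $-\infty$ outside. Put $\Gamma=\Phi_+^\sigma$. Then $u_1,u_2\le\Gamma$. By Lemma~\ref{lem:visc}(a) and Corollary~\ref{cor:finite}, $\Gamma(0)\le u_2(0)$.

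Fix $0<t_1<t_2$ and a level $k=a_0^\sigma>0$, and let $W=(\Gamma-k)_+$. Constants may now depend on these choices.

\emph{Step 1: $W$ is Lipschitz in $x$, uniformly for $t\in[t_1,t_2]$.} There is $d>0$ such that $\phi_i(x,t)\le a_0/2$ whenever $t\in[t_1,t_2]$ and $u_i(t)$ vanishes in a half-space within distance $d$ of $x$. Otherwise compactness, upper semicontinuity and weak continuity would contradict Lemma~\ref{lem:wall}.

Let $m$ be an upper bound for $\Phi$, and let $H$ be a supporting hyperplane of $\Omega(t)$. On $\Omega(t)$, the function $a_0/2+m\operatorname{dist}(\cdot,H)/d$ is affine and lies above $\phi_1$ and $\phi_2$, hence above $\Phi$. Thus the points where $\Phi\ge a_0$ are at distance at least $a_0d/2m$ from $\partial\Omega(t)$, and the supergradients of $\Phi$ there are uniformly bounded. This proves the claim. Since $k$ is arbitrary, $\Gamma(t)$ is continuous for every $t>0$.

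\emph{Step 2: the envelope is a subsolution.} Let a smooth $\zeta$ touch $\Phi$ from above at $(x_0,t_0)$, where $t_1<t_0<t_2$ and $a=\Phi(x_0,t_0)>a_0$. Put $\xi=\nabla\zeta(x_0,t_0)$ and $\ell(x)=a+\xi\cdot(x-x_0)$. By concavity, $\Phi(\cdot,t_0)\le\ell$. If $\theta_j,x_j,i_j$ realise~\eqref{eq:hull} at $(x_0,t_0)$, it follows that
\[
a_j:=\phi_{i_j}(x_j,t_0)=\Phi(x_j,t_0)=\ell(x_j)\ge0 .
\]
Maximise
\[
\sum_j\theta_j\big[\phi_{i_j}(y_j,\tau_j)-|y_j-x_j|^2-n(\tau_j-t)^2\big]-\zeta\Big(\sum_j\theta_jy_j,t\Big)-(t-t_0)^2
\]
over a small closed neighbourhood of the point $y_j=x_j$, $\tau_j=t=t_0$. The maximum is non-negative, and $\Phi\le\zeta$ near $(x_0,t_0)$. By upper semicontinuity, the maximum points converge to that point as $n\to\infty$, and $\phi_{i_j}(y_j,\tau_j)\to a_j$. Differentiation in $t$ gives $\sum_j\theta_j\,2n(\tau_j-t)\to\zeta_t(x_0,t_0)$.

If all variables except $(y_j,\tau_j)$ are frozen, we obtain a test function for $\phi_{i_j}$. Its time derivative is $2n(\tau_j-t)$, its gradient tends to $\xi$, and its first and second space derivatives are bounded independently of $n$. Apply Lemma~\ref{lem:root} with $\epsilon=0$, sum over $j$ and let $n\to\infty$:
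\[
\zeta_t(x_0,t_0)+\sum_j\theta_jg(a_j)\le\sum_j\theta_jF_\delta[u_{i_j}(t_0)](x_j,a_j,\xi)+C\delta^{2-\sigma}.
\]
The weight $a_j+\xi\cdot h=\ell(x_j+h)$ is non-negative when $x_j+h\in\Omega(t_0)$, so $u_{i_j}$ may be replaced by $\Gamma$. Let $\delta\to0$. Lemma~\ref{lem:face} and the convexity of $g$ give
\[
\zeta_t(x_0,t_0)+g(a)\le\lim_{\delta\to0}F_\delta[\Gamma(t_0)](x_0,a,\xi).
\]
Now return to $\Gamma$, and use~\eqref{eq:taylor} with $\Gamma\le\ell_+^\sigma$ and the bound on $\xi$ from Step 1. We conclude that whenever a smooth $\psi$ touches $\Gamma$ from above at a point where $\Gamma>k$,
\begin{equation}\label{eq:env}
\psi_t+\kappa\Gamma^r\le Q_\delta[\Gamma(t)](x,\Gamma,\nabla\psi)+C\delta^{2-\sigma},\qquad0<\delta\le\delta_1 .
\end{equation}
Here $C$ and $\delta_1$ depend neither on $\psi$ nor on the point.

\emph{Step 3: an inequality almost everywhere.} By~\eqref{eq:env} with $\delta=\delta_1$, there is $C_1>0$ such that $\psi_t<C_1$ whenever $\psi$ touches $W$ from above. This includes points where $W=0$, since there $\psi_t=0$. Consequently the maximum of
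\[
W(y,t')-n|y-x|^2-C_1t'-\frac1{n(t_2-t')}
\]
over $\R^N\times[t,t_2)$ is attained at $t'=t$. Letting $n\to\infty$ shows that $W(x,t)-C_1t$ is non-increasing in $t$, for every $x$. By Step 1, $W$ is then pointwise Lipschitz at almost every $(x,t)$. By Stepanov's theorem it is differentiable almost everywhere.

Let $z=(x,t)$ be a point of differentiability with $W(z)>0$. Let $z_n$ maximise $\Gamma(z')-D\Gamma(z)\cdot(z'-z)-n|z'-z|^2$ near $z$. Then $n|z_n-z|\to0$, so the derivatives of these test functions at $z_n$ tend to $D\Gamma(z)$. In~\eqref{eq:env} at $z_n$, and also at $z$, the weight in $Q_\delta$ is non-negative on the support of $\Gamma$ and may be replaced by its positive part. Upper semicontinuity and Fatou's lemma then give
\[
\Gamma_t+\kappa\Gamma^r\le\nabla\Gamma\cdot V_\delta[\Gamma]-\Gamma\Lambda_\delta\Gamma+C\delta^{2-\sigma}\qquad\text{a.e. on }\{\Gamma>k\}.
\]
Almost everywhere outside this set, $W_t=0$.

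\emph{Step 4: the mass of the envelope.} The distributional divergence of $\sigma^{-1}hK\mathbf 1_{|h|>\delta}$ is $-K\mathbf 1_{|h|>\delta}$ plus the surface measure on $\{|h|=\delta\}$ with density $\delta K/\sigma$. Hence
\[
\nabla\cdot V_\delta[\Gamma]=-\Lambda_\delta\Gamma+\Sigma_\delta\Gamma,\qquad
\Sigma_\delta\Gamma(x)=\frac\delta\sigma\int_{|h|=\delta}\big(\Gamma(x)-\Gamma(x+h)\big)K(h)\dd S .
\]
Integrating by parts,
\[
\int_{\{\Gamma>k\}}\big(\nabla\Gamma\cdot V_\delta[\Gamma]-\Gamma\Lambda_\delta\Gamma\big)=-\int W\,\Sigma_\delta\Gamma-k\int\mathbf 1_{\{\Gamma>k\}}\Lambda_\delta\Gamma\le0 .
\]
The sign follows by symmetrising in $x$ and $x+h$, since $W$ and $\mathbf 1_{\{\Gamma>k\}}$ are non-decreasing functions of $\Gamma$.

By the monotonicity in Step 3, the increment of $W(x,\cdot)$ is at most the integral of its pointwise derivative. Letting $\delta\to0$, we get for $t_1<t'<t<t_2$
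\[
\int W(t)+\kappa\int_{t'}^t\!\int_{\{\Gamma>k\}}\Gamma^r\le\int W(t').
\]
Here $t_1$ and $t_2$ are arbitrary. Let $k\to0$, and then $t'\to0$ using upper semicontinuity and $\Gamma(0)\le u_2(0)$. Subtracting~\eqref{eq:mass} for $u_2$ gives
\[
\int(\Gamma-u_2)(t)+\kappa\int_0^t\!\!\int(\Gamma^r-u_2^r)\le0 .
\]
Since $\Gamma\ge u_2$, we conclude that $u_2(t)=\Gamma(t)\ge u_1(t)$. Finally $u_2(t)\ne0$, because by~\eqref{eq:mass} the mass decays at most exponentially.
\end{proof}

\subsection{Comparison of tail masses}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Since $|T_f-T_{\tilde f}|\le\|f-\tilde f\|_1$, Lemma~\ref{lem:moll} allows us to replace $u,v$ by $u^\epsilon,v^\epsilon$ and to include the errors in the sources. Then $D\ge0$ is absolutely continuous. Fix a time at which $D$ is differentiable and $u,v$ are differentiable in $L^1$. If $D=0$, then $D'=0$. Otherwise the supremum is attained at some $R_0\ge0$, which also maximises
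\[
I(R)=\int_{B_R}(u^\#-v).
\]
In particular $I(R_0)\ge0$. Let $B=B_{R_0}$. If $R_0=0$, take $E=\emptyset$ and $k=0$. If $R_0>0$, then $u^\#=v=:k$ on $\partial B$, and $k>0$ because $T_v(R_0)>0$. In that case choose $E$ with $|E|=|B|$ and $\{u>k\}\subset E\subset\{u\ge k\}$.

At all times $D\ge\int_{B^c}v-\int_{E^c}u$, with equality at the present time, so the two derivatives agree. Since $\int_E\nabla\cdot((u-k)V[u])=\int\nabla\cdot((u-k)_+V[u])=0$, and likewise for $v$, we find
\begin{equation}\label{eq:Dprime}
D'\le k\Big(\int_B\Lambda v-\int_E\Lambda u\Big)+\kappa\int_{B^c}\big((u^\#)^r-v^r\big)+\int\big((G_v)_++(G_u)_-\big).
\end{equation}

Let $\Lambda^{(n)}$ be the operator with the kernel $K_n=\min(K,n)$ in place of $K$. The function $q=K_n*\mathbf 1_B$ is radially non-increasing, and $0\le q\le\|K_n\|_1$. The Riesz rearrangement inequality~\cite[Theorem 3.7]{LL} gives $\int(K_n*\mathbf 1_E)u\le\int q\,u^\#$. Applying the layer cake formula to $q$, we get
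\[
\int_B\Lambda^{(n)}v-\int_E\Lambda^{(n)}u\le\int q\,(u^\#-v)-\|K_n\|_1I(R_0)\le\big(q(0)-\|K_n\|_1\big)I(R_0)\le0 .
\]
Letting $n\to\infty$ shows that the first term in~\eqref{eq:Dprime} is non-positive.

By convexity, the second term is at most $\kappa r\int_{B^c}(u^\#)^{r-1}(u^\#-v)$. By the layer cake formula for $(u^\#)^{r-1}$, this is a positive superposition of the numbers $I(R)-I(R_0)\le0$, $R>R_0$. It remains to integrate in time.
\end{proof}

\section{Fractional diffusion with subcritical or critical absorption}\label{sec:asym}

In this section $\kappa=1$ and $2<r\le r_c$. A general solution will be bounded above pointwise by a radial solution in $\cC$, and below in the order $\preceq$. Once the masses of the two bounds are shown to agree asymptotically, convergence in $L^1$ follows.

\subsection{The equation in similarity variables and its barriers}

In the variables $y=x(1+t)^{-\beta}$, $\tau=\log(1+t)$ and $\rho=(1+t)^\alpha u$, Eq.~\eqref{eq:abs} becomes the autonomous equation
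\[
\cN[\rho]:=\rho_\tau-\nabla\cdot(\rho V[\rho])-\beta y\cdot\nabla\rho-\alpha\rho+\rho^r=0 .
\]
By Theorem~\ref{thm:tail}, the relation $v\preceq w$ is preserved if $\cN[v]\le0\le\cN[w]$ and $v$ is radially non-increasing.

Let $\cC_0$ be the set of radial functions in $\cC$. They are radially non-increasing, and $\cC_0$ is invariant under the flow by Theorem~\ref{thm:point}. Comparing $v^{1/\sigma}$ with a cone gives
\begin{equation}\label{eq:cone}
\|v\|_\infty\,|\supp v|\le C\|v\|_1,\qquad v\in\cC_0 .
\end{equation}
Put $d(v,w)=\sup|T_v-T_w|$. If $v,w\in\cC_0$ are bounded by $H$ and supported in $B_R$, then
\begin{equation}\label{eq:interp}
\|v-w\|_1\le6\big(H|B_R|\,d(v,w)\big)^{1/2}.
\end{equation}
To see this, split $B_R$ into $n$ shells of equal volume. Monotonicity gives $\|v-w\|_1\le2n\,d(v,w)+2H|B_R|/n$, and we optimise in $n$.

If $P\in\cC_0$ is continuous, then $P\in W^{1,1}$, and concavity gives $|y\cdot\nabla P|\ge\sigma P\big((P(0)/P)^{1/\sigma}-1\big)$ where $P>0$. Treating small and large values of $P$ separately, we find that for every $\epsilon>0$ and all sufficiently small $\eta>0$,
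\begin{equation}\label{eq:gain}
\eta P\le\epsilon\eta\,|y\cdot\nabla P|+P^r .
\end{equation}

Our barriers have the form $w=A(\tau)P(y/L(\tau))$, where $P\in H^{\sigma/2}$ is as above and satisfies
\[
\nabla\cdot(PV[P])+\beta_P\,y\cdot\nabla P+\alpha_PP=\iota P^r,\qquad\iota\in\{0,1\}.
\]
With $k=AL^{-\sigma}$, a direct computation gives
\begin{equation}\label{eq:res}
\frac{\cN[w]}A=\Big(\frac{A'}A+k\alpha_P-\alpha\Big)P+\Big(\frac{L'}L-k\beta_P+\beta\Big)|y\cdot\nabla P|+(A^{r-1}-\iota k)P^r,
\end{equation}
where the right-hand side is evaluated at $y/L$. By~\eqref{eq:bar} we may take $P=\cB$, with $(\alpha_P,\beta_P,\iota)=(N/\lambda,1/\lambda,0)$.

When $(\alpha_P,\beta_P)=(\alpha,\beta)$, we put $Z=A^{r-1}/k$ and choose $A$ and $L$ by
\begin{equation}\label{eq:ode}
\frac{A'}A=-\alpha(k-1)-\eta k(Z-\iota),\qquad\frac{L'}L=\beta(k-1)+\epsilon\eta k(Z-\iota),\qquad k(0)=1 .
\end{equation}
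Then
\begin{equation}\label{eq:sign}
\cN[w]=Ak(Z-\iota)\big(P^r+\epsilon\eta|y\cdot\nabla P|-\eta P\big).
\end{equation}
Since $\alpha+\sigma\beta=1$ and $(r-2)\alpha=\sigma\beta$, the system~\eqref{eq:ode} is equivalent to
\begin{equation}\label{eq:ode2}
Z'=-\nu kZ(Z-\iota),\qquad\Big(\frac1k\Big)'=-\frac1k+1+\mu(Z-\iota),
\end{equation}
where $\nu=(r-2-\sigma\epsilon)\eta$ and $\mu=(1+\sigma\epsilon)\eta$.

\subsection{Convergence to the very singular solution}

\begin{proof}[Proof of Theorem~\ref{thm:sub}, except for the uniform convergence]
\emph{Existence of the profile.} Use~\eqref{eq:res} with $P=\cB$ and constant $A,L$. If $k=\lambda\beta$, its right-hand side is $(N\beta-\alpha)\cB+A^{r-1}\cB^r$, so a small $A$ gives a stationary subsolution $b_-$. If $k=\lambda\beta/2$, then by~\eqref{eq:gain} a large $A$ gives a stationary supersolution $b_+\ge b_-$.

Let $\rho$ be the solution with $\rho(0)=b_-$. Then $\rho(\tau)\in\cC_0$ and $b_-\preceq\rho(\tau)\preceq b_+$. Comparing $\rho$ with its time translates shows that $T_{\rho(\tau)}$ is non-decreasing in $\tau$. The supports are increasing balls of bounded radius, and $\rho$ is bounded by~\eqref{eq:cone}. By Helly's theorem and the monotonicity of the tails, $\rho(\tau)$ converges in $L^1$ to some $U\in\cC_0$.

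Let $\tilde\rho$ be the solution with datum $U$. Theorem~\ref{thm:tail}, applied in both directions, gives
\[
d\big(\tilde\rho(\tau'),\rho(\tau+\tau')\big)\le e^{(\alpha-N\beta)\tau'}d\big(U,\rho(\tau)\big)\longrightarrow0\qquad\text{as }\tau\to\infty .
\]
Hence $\tilde\rho\equiv U$. Thus $U\in H^{\sigma/2}$ and $\cN[U]=0$, and $U$ is continuous by Theorem~\ref{thm:point}.

\emph{Barriers that converge to $U$.} Take $P=U$, $\iota=1$ and $\epsilon=(r-2)/2\sigma$. Fix $\eta$ so small that~\eqref{eq:gain} holds and $\mu,\nu\le1/2$. By~\eqref{eq:ode2}, $Z-1$ keeps its sign and decreases in absolute value. So $1+\mu(Z-1)$ stays in a compact subset of $(0,\infty)$, and the same holds for $k$. It follows that first $Z$, and then $k$, tend to $1$ exponentially. Inserting this in~\eqref{eq:ode2} gives $|Z-1|+|k-1|\le Ce^{-\nu\tau}$, and therefore
\[
|A-1|+|L-1|+\|w(\tau)-U\|_1\le Ce^{-\nu\tau}.
\]
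By~\eqref{eq:sign}, $w$ is a supersolution if $L(0)>1$ and a subsolution if $L(0)<1$.

\emph{Convergence.} Now let $\rho$ correspond to any weak solution with admissible datum $u_0$. Since $w(0)=L(0)^\sigma U(\cdot/L(0))$, we can choose a subsolution $w_-$ and a supersolution $w_+$ of this kind with $w_-(0)\le u_0^\#$ and $u_0\le w_+(0)$. Let $\bar\rho$ be the solution with datum $w_+(0)\in\cC_0$. Theorems~\ref{thm:point} and~\ref{thm:tail} give
\[
w_-(\tau)\preceq\rho(\tau)\le\bar\rho(\tau)\preceq w_+(\tau).
\]
This implies~\eqref{eq:supp}, and also
\[
\|\bar\rho-\rho\|_1\le\|w_+\|_1-\|w_-\|_1\le Ce^{-\nu\tau},\qquad d(\bar\rho,U)\le Ce^{-\nu\tau}.
\]
By~\eqref{eq:cone} and~\eqref{eq:interp}, $\bar\rho$ is bounded and $\|\bar\rho-U\|_1\le Ce^{-\nu\tau/2}$. This proves~\eqref{eq:rate}, since replacing $\cU(1+t)$ by $\cU(t)$ produces a relative error $O(1/t)$ in $L^1$. Uniqueness of the profile follows by applying~\eqref{eq:rate} to a time translate of any other self-similar solution.
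\end{proof}

\subsection{Logarithmic correction at the critical exponent}

\begin{proof}[Proof of Theorem~\ref{thm:crit} for $p=1$]
Now $\alpha=N/\lambda$, $\beta=1/\lambda$ and $r-2=\sigma/N$. We first consider a solution $v$ with $v(0)\in\cC_0$. Let $M(t)$ be its mass and $R(t)$ the radius of its support.

Use~\eqref{eq:ode} with $P=\cB$ and $\iota=0$. By~\eqref{eq:sign}, we obtain supersolutions for $\epsilon=(r-2)/2\sigma$ and small $\eta$, and subsolutions for $\epsilon=0$ and $\eta=\|\cB\|_\infty^{r-1}$. In both cases~\eqref{eq:ode2} gives $k\asymp1$ and $(1/Z)'=\nu k$. Hence $A\asymp\tau^{-\alpha}$ and $L\asymp\tau^{-\alpha/\sigma}$ for large $\tau$. Enclosing $v(0)$ between two such barriers and using~\eqref{eq:cone}, we get for large $t$
\begin{equation}\label{eq:apriori}
M\asymp(\log t)^{-N/\sigma},\qquad R\asymp(Mt)^{1/\lambda},\qquad\|v(t)\|_\infty\le CM(Mt)^{-N/\lambda}.
\end{equation}
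In particular, $0\le-M'\le\|v\|_\infty^{r-1}M\le CM/(t\log t)$.

Fix a small $\theta>0$, and put $t_0=\theta t$ and $M_0=M(t_0)$. Then $M_0/M(t)\to1$ as $t\to\infty$. If $f,\tilde f\in\cC_0$ both have mass $M_0$ and $\|\tilde f\|_\infty\le M_0/|\supp f|$, then $f\preceq\tilde f$, as one sees by comparing both with the uniform density on $\supp f$. Hence~\eqref{eq:apriori} provides constants $c_1,C_1>0$, independent of $\theta$, such that for large $t$
\[
u_{M_0}(c_1t_0)\preceq v(t_0)\preceq u_{M_0}(C_1t_0).
\]
Apply Theorem~\ref{thm:tail} on $[t_0,t]$ with $\kappa=0$, regarding $-v^r$ as a source:
\[
T_{u_{M_0}(t-t_0+c_1t_0)}-\big(M_0-M(t)\big)\le T_{v(t)}\le T_{u_{M_0}(t-t_0+C_1t_0)} .
\]
Thus $d\big(v(t),u_{M(t)}(t)\big)\le(C\theta+o(1))M(t)$. As $\theta$ is arbitrary, \eqref{eq:interp} and~\eqref{eq:apriori} give $\|v(t)-u_{M(t)}(t)\|_1=o(M(t))$. Together with the $L^\infty$ bound in~\eqref{eq:apriori}, this yields
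\[
-M'=\int v^r=(1+o(1))\int u_{M(t)}^r=\big(\|\cB\|_r^r+o(1)\big)\frac{M^{1+\sigma/N}}t .
\]
Integrating, we obtain $M(t)/M_*(t)\to1$. This proves the result for $v$.

For a general solution $u$, choose solutions $v_\pm$ with data in $\cC_0$ such that $v_-(0)\le u_0^\#$ and $u_0\le v_+(0)$. Then $v_-\preceq u\le v_+$, so $\|v_+-u\|_1\le\|v_+\|_1-\|v_-\|_1=o(M_*)$.
\end{proof}

\subsection{Uniform convergence}

To pass from $L^1$ to $L^\infty$, it remains to exclude small holes in the solution.

\begin{lem}\label{lem:holes}
Let $u_n$ be weak solutions for $1/2\le t\le1$, with bounded coefficients $\kappa_n$ and uniform bounds in $L^1\cap L^\infty$. Assume that $u_n\to f$ in $L^1(\R^N\times(1/2,1))$, where $f$ is continuous with compact support in $\R^N\times[1/2,1]$. Then $\|(f(1)-u_n(1))_+\|_\infty\to0$.
\end{lem}

\begin{proof}
Fix $0<\theta<1/8$ and $x_0\in\R^N$. Let $\theta_j=\theta(1+2^{-j})$ and $\mathcal Q_j=B_{\theta_j}(x_0)\times(1-\theta_j,1]$. Suppose that $f\ge a+2\theta$ on $\mathcal Q_0$, with $a\ge\theta$. By the uniform continuity of $f$, it suffices to prove that $u_n(1)\ge a$ in $B_\theta(x_0)$ for large $n$, uniformly in $x_0$ and $a$.

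Write $u=u_n$ and $a_j=a+2^{-j}\theta$, and set
\[
E_j(t)=\{x:(x,t)\in\mathcal Q_j,\ u(x,t)\le a_j\},\qquad Y_j=\int|E_j(t)|\dd t,\qquad Z_j=\sup_t|E_j(t)| .
\]
These quantities are non-increasing in $j$, and $Y_0\to0$ as $n\to\infty$. Choose a smooth $0\le\psi\le a_j$ that vanishes outside $\mathcal Q_j$ and equals $a_j$ on $\mathcal Q_{j+1}$, with $|\psi_t|+|\nabla\psi|^2+|D^2\psi|\le C4^j$.

Differentiate $\int(\psi-u^\epsilon)_+$ as in Lemma~\ref{lem:barrier}, using~\eqref{eq:split} and Lemma~\ref{lem:kato} with $\delta=1$. The negative part of $J$ is at most $C4^j|h|^2K$, and $J=a_jK$ on $\mathcal Q_{j+1}$. In the limit $\epsilon\to0$ we obtain
\[
\sup_t\int(\psi-u)_++a_j\iint_{E_{j+1}(t)}\int_{|h|<1}(u-\psi)_+(x+h)K(h)\dd h\dd x\dd t\le C4^jY_j .
\]
The first term gives $Z_{j+1}\le C8^jY_j$. In particular, $Z_{j-1}\le CY_0$ is small for $j\ge2$.

On $B_{\theta_j}(x_0)\setminus E_{j-1}(t)$ we have $u-\psi\ge2^{-j}\theta$. This set contains a subset of measure $Z_{j-1}$ within distance $CZ_{j-1}^{1/N}$ of any $x\in E_{j+1}(t)$. The inner integral is therefore at least $c\,2^{-j}Z_{j-1}^{-\sigma/N}$, and
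\[
Y_{j+1}\le C8^jZ_{j-1}^{\sigma/N}Y_j\le C^jY_{j-2}^{1+\sigma/N},\qquad j\ge2 .
\]
If $Y_0$ is small, this forces $Y_j\to0$. Thus $u\ge a$ in $B_\theta(x_0)\times(1-\theta,1)$, and also at $t=1$ by weak continuity.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:sub} and~\ref{thm:crit}]
For $T\to\infty$, consider on $1/2\le t\le1$ the functions
\[
T^\alpha u(T^\beta x,Tt)\quad\text{if }r<r_c,\qquad\quad
\frac{l^N}{M_*(T)}\,u(lx,Tt),\quad l=(M_*(T)T)^{1/\lambda},\quad\text{if }r=r_c .
\]
They solve~\eqref{eq:gen} with $\kappa=1$ and $\kappa=M_*(T)^{\sigma/N}$, respectively. By the previous two subsections, they are uniformly bounded and converge in $L^1$ to $\cU$ or to the Barenblatt solution of unit mass. Lemma~\ref{lem:holes} gives the uniform lower bound at $t=1$.

From above, they are bounded at $t=1$ by functions in $\cC_0$ that converge in $L^1$ to the same continuous limit. That convergence is uniform, by monotonicity away from the origin and by concavity near it. This proves convergence in $L^\infty$, and the cases $1<p<\infty$ follow by interpolation.
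\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

For $2<r\le r_c$, compactly supported solutions of Eq.~\eqref{eq:abs} forget their initial data, and follow the same laws as in the local theory. The lower limit $r>2$ cannot be removed. To see this, let $1<r\le2$ and consider $w=A(t)\cB(x/L(t))$ in the original variables, with $k=AL^{-\sigma}$ and
\[
A'=-\big(N/\lambda+\|\cB\|_\infty^{r-1}\big)A^r,\qquad L'=kL/\lambda,\qquad A(0)=1,\quad L(0)\ge1 .
\]
Then $k\le A\le A^{r-1}$. Formula~\eqref{eq:res}, with $\alpha$ and $\beta$ replaced by zero, shows that $w$ is a subsolution. By Theorem~\ref{thm:tail}, the solution with datum $w(0)$ satisfies
\[
\liminf_{t\to\infty}t^\alpha\|u(t)\|_1\ge c\,L(0)^N,
\]
with $c>0$ independent of $L(0)$. On the other hand $\beta\le0$, so a self-similar solution with integrable profile $U$ has mass at most $t^{-\alpha}\|U\|_1$ for $t\ge1$. Hence no such solution attracts all admissible data in the rescaled $L^1$ norm.

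Several questions are not settled here. The exponent $\nu$ in Theorem~\ref{thm:sub} is not claimed to be optimal. Our upper bounds require compact support, whereas the local theory suggests that $u_0=o(|x|^{-\sigma/(r-2)})$ should suffice when $r<r_c$. For $1<r\le2$ we have not identified the limit. Finally, a convection term $\mathbf b\cdot\nabla u^q$ does not in general respect the concavity used in Section~\ref{sec:comp}, so the regimes of dominant convection mentioned in~\cite{FHV} call for a different argument.

\end{document}
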